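# Successive unbinding of strings from a wall in the presence of screening forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stack of non-intersecting strings adsorbed on a wall is considered in two dimensions. In addition to contact pair potentials, the strings feel a short-ranged three-string repulsion, so that the Bethe ansatz no longer applies. Without this repulsion, the $N$th string unbinds at a distance $\sim1/N$ from the critical point of a string pair. For a weakly attractive wall, we prove that the repulsion changes this distance to $\exp[-(\kappa+o(1))N^{2/3}]$. The constant $\kappa=\sqrt3\,\pi^{1/3}$ is independent of the strength and shape of the repulsion. At the accumulation point of the transitions, the wall binds any number of strings. The same constant governs their binding free energies and their density profile.

PACS numbers: 05.70.Jk, 64.60.Fr, 68.35.Rh

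&nbsp;

Steps on crystal surfaces, domain walls in adsorbed layers and stretched polymers can be described as strings, i.e., as directed lines under tension. In two dimensions, their unbinding transitions have been studied by Bethe ansatz [1–3], by numerical methods [4] and by the renormalization group [5]. Hiergeist, Lässig and Lipowsky [3] obtained the phase diagram of $N$ strings with contact interactions at a wall. If the strings do not bind to each other, they leave the wall one at a time, and the critical temperatures $T_c(N)$ accumulate as $1/N^\lambda$ with $\lambda=1$. The boundary bound states of the integrable model have since been classified [6]. The related question of how many bosons an impurity can bind has been treated for pair forces in [7,8].

The force between two real strings is usually modified by a third one. Such screening amounts to a three-string repulsion, which is marginally irrelevant at fixed $N$ [5] and was therefore expected to leave the asymptotic scaling intact [3]. Its effect on the uniform gas was calculated in [9]. Marginal *attractions* produce universal self-bound droplets [10,11], and for planar bosons their growth law has recently been proved [12]. To our knowledge, the effect of screening on the sequence of wall transitions has not been determined.

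Here we determine this effect rigorously. We find that (i) the power law with $\lambda=1$ is replaced by a stretched exponential with a universal constant, (ii) the binding free energies at the accumulation point form a universal infinite sequence, and (iii) the number of strings within a distance $l$ of the wall grows as $(\ln l)^{3/2}$. The bound on the number of adsorbed strings combines the cell method for dilute gases [13] with virial and localization arguments from the atomic ionization problem [14,15]. The matching proof of binding rests on a difference inequality for the contact densities of successive strings, which takes the place of the Bethe equations.

The strings have stiffness $K$, and we set $T^2/K=1$. Their distances from the wall are $0<l_1<\dots<l_N$, with gaps $y_1=l_1$ and $y_n=l_n-l_{n-1}$. We write $\partial_n=\partial/\partial l_n$, $\nabla=(\partial_1,\dots,\partial_N)$ and $D_n=\partial/\partial y_n=\sum_{j\ge n}\partial_j$. The free energy per unit length, $E_N$, is the infimum over real normalized $\Phi\in H^1$ of

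$$
\mathcal E_N[\Phi]=\int\Big(\tfrac12|\nabla\Phi|^2+U\Phi^2\Big)-\frac q2\int_{y_1=0}\Phi^2-p\sum_{n=2}^N\int_{y_n=0}\Phi^2,
\qquad U=\sum_{n=2}^{N-1}W(y_n,y_{n+1}). \tag{1}
$$

The boundary integrals run over the remaining gaps. We take $q>0$ and $p\le0$ throughout; $p=0$ is the critical point of a free pair. With $E_0=0$, the $N$th string is *bound* if

$$\Delta_N\equiv E_{N-1}-E_N>0 .$$

For $W=0$, this is the model of [3]. Its ground state is $\exp\{-\sum_n[q+2(n-1)p]\,l_n\}$, and the $N$th string unbinds at $p=-q/[2(N-1)]$.

The screening potential $W$ takes values in $[0,\infty]$, is nonincreasing in each argument, and has finite range. The unit of length is chosen so that $W(y,y')=0$ for $y+y'\ge1$. We require only that $W\ge W_0$ on $[0,r]^2$ for some $W_0,r>0$. Thus $W$ may be arbitrarily weak, or it may be a hard core.

Our results are as follows. *There is a $q_0>0$, depending only on $W_0$ and $r$, such that for each $0<q\le q_0$ the statements (i)–(iii) hold with*

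$$\kappa=\sqrt3\,\pi^{1/3}\simeq2.54 .$$

*(i) For every $0<\epsilon<1$ and all sufficiently large $N$,*

$$
\begin{aligned}
\Delta_1,\dots,\Delta_N&>0 &&\text{if }\ |p|\le\exp[-(1+\epsilon)\kappa N^{2/3}],\\
\Delta_N&=0 &&\text{if }\ |p|\ge\exp[-(1-\epsilon)\kappa N^{2/3}].
\end{aligned} \tag{2}
$$

*(ii) At $p=0$, all $\Delta_N$ are positive, and*

$$\Delta_N=\exp[-(2\kappa+o(1))N^{2/3}]\qquad(N\to\infty). \tag{3}$$

*(iii) In the ground state at $p=0$, for each $0<u\le1$,*

$$N^{-2/3}\ln l_{\lceil uN\rceil}\to\kappa\,u^{2/3}\quad\text{in probability}\qquad(N\to\infty). \tag{4}$$

In the proof, the constants $C$ and all thresholds depend only on $W_0$, $r$ and explicitly indicated parameters. In particular, they do not depend on $N$, $p$ or $q$. We put $L=\ln(1/q)$, which is large, and define

$$
\beta(t)=\Big(\frac{4\pi}{\sqrt3\,t}\Big)^{1/2},\qquad
F(\tau)=\int_L^\tau\frac{dt}{\beta(t)}=\frac{\tau^{3/2}-L^{3/2}}{\kappa^{3/2}},\qquad F(t_n)=n. \tag{5}
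$$

Then $dt_n/dn=\beta(t_n)$, and $t_N/N^{2/3}\to\kappa$ at fixed $q$. The number of strings with $l_i<X$ is denoted by $\mathcal N_X$. For a normalized $\Phi$, we call $\delta=\mathcal E_N[\Phi]-E_N$ its *excess energy*.

It is often convenient to extend $\Phi$ symmetrically to $(0,\infty)^N$. The pair term then becomes $2|p|\sum_{i<j}\delta(l_i-l_j)$, and $U$ is evaluated on the ordered positions. If some strings are deleted from a configuration, the terms of $U$ centred on them disappear, and none of the other terms increases.

Moving one string to infinity shows that $\Delta_N\ge0$. Conversely, localize with the functions $l_i/|l|$, whose squares sum to one, and delete string $i$ in the $i$th piece. For $\Phi$ supported away from the origin, this gives $\mathcal E_N[\Phi]\ge\int(E_{N-1}-N/(2|l|^2))\Phi^2$. Hence there is no essential spectrum below $E_{N-1}$. If $\Delta_N>0$, there is therefore a normalized ground state $\Psi$, and by the standard Agmon argument $\Psi$ and $\nabla\Psi$ decay exponentially in $L^2$. Testing the eigenvalue equation with $G^2\Psi$ gives, for Lipschitz $G$,

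$$\mathcal E_N[G\Psi]-E_N\|G\Psi\|^2=\tfrac12\int|\nabla G|^2\Psi^2 . \tag{6}$$

We begin with the *cost of placing $m$ strings in an interval*. For a set of points on a line, let $\mathcal T_a$ count the points that have another point within distance $a$ on each side. Then $U\ge W_0\mathcal T_r$, and $\mathcal T_a$ is superadditive under unions of disjoint sets. We claim that for fixed $\omega,\mu>0$ and $a\to0$,

$$
\int\Big(\tfrac12|\nabla h|^2+\frac{\omega}{a^2}\mathcal T_a\,h^2\Big)\ge\Big[\frac{3\mu}8\,m-\frac{\mu^{3/2}+o(1)}{4\beta(\ln(1/a))}\Big]\int h^2, \tag{7}
$$

uniformly in $m$ and $h\in H^1((0,1)^m)$.

Let $e_m(a)$ be the minimum of the left side over normalized $h$. We first show that, for fixed $m$,

$$\liminf_{a\to0}\,e_m(a)\ln(1/a)\ge\sqrt3\,\pi\binom m3 . \tag{8}$$

Consider a sequence along which $e_m(a)\ln(1/a)$ is bounded. By Poincaré's inequality, the nonnegative minimizers converge to $1$ in $H^1$. Describe each triple of points by its centre of mass $\xi$ and by orthonormal relative coordinates $z\in\mathbb R^2$, with volume element $\sqrt3\,d\xi\,dz$. Define its tube by $|z|<s$, with $\xi$ farther than $3s$ from the end points and from all other points.

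Two triples that share a point have disjoint tubes. Disjoint triples use different components of the gradient and contribute different terms to $\mathcal T_a$. The contributions of all tubes may therefore be added. On each disc $|z|<s$,

$$
\int\Big(\tfrac12|\nabla_zh|^2+\frac\omega{a^2}1_{|z|<a/2}\,h^2\Big)dz\ge\frac{\pi\,\bar h^2}{\ln(s/a)+C_\omega},
$$

where $\bar h$ is the mean over the boundary circle. Indeed, angular averaging lowers the left side, and the radial minimizer is a Bessel function for $|z|<a/2$ and a logarithm outside. The trace theorem gives $\bar h\to1$ in $L^2$. Integrating over the other coordinates and then letting $s\to0$ proves (8).

To obtain (7), fix a large $M$ and divide the interval into $k=\lceil1/(M\beta)\rceil$ equal cells, where $\beta=\beta(\ln(1/a))$. A cell with $j$ points contributes at least $k^2e_j(ka)$. For $j$ up to any fixed $m_0$, (8) bounds this from below by

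$$\frac{(j-2)_+^3}{8M^2}-o(1)\ \ge\ \frac{3\mu}8(j-2)-\frac{\mu^{3/2}M}4-o(1).$$

For $j>m_0$, superadditivity gives $e_j\ge\lfloor j/m_0\rfloor e_{m_0}$. The cell then contributes at least $3\mu j/8$, if $m_0$ is large enough in terms of $\mu$ and $M$. Summing over the cells proves (7), since $M$ is arbitrary.

A first consequence is that the wall can lower the energy only by a bounded amount. Let $S=\int(\frac12|\nabla\Phi|^2+U\Phi^2)$, and let $\langle\cdot\rangle$ denote the average with weight $\Phi^2$. Applying (7) with $\mu=16$ to the strings in $(0,X)$ gives, for large $X$,

$$6\langle\mathcal N_X\rangle\le X^2S+C\sqrt{\ln X}. \tag{9}$$

The elementary inequality $f(0)^2\le3q\int_0^{1/q}f^2+(2q)^{-1}\int_0^{1/q}f'^2$ bounds the modulus of the wall term in (1) by $\frac32q^2\langle\mathcal N_{1/q}\rangle+\frac12S$. Since $E_N\le0$, it follows from (9) that

$$S\le4\delta+Cq^2\sqrt L . \tag{10}$$

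Next, we *count the strings within a distance $X=e^\tau$ of the wall*. Put $\nu=\langle\mathcal N_X\rangle$ and $\theta(l)=\min(l,X)^2$, and introduce the weighted energies

$$
\begin{aligned}
Q&=\tfrac12\sum_i\Big[\int_{l_i<X}\big(l_i\partial_i\Phi+\tfrac12\Phi\big)^2+X^2\int_{l_i>X}(\partial_i\Phi)^2\Big],\\
V&=\sum_{n=2}^{N-1}\int\theta(l_n)W(y_n,y_{n+1})\Phi^2+|p|\sum_{n=2}^N\int_{y_n=0}\theta(l_n)\Phi^2 .
\end{aligned}
$$

For every normalized $\Phi$ and $0<\eta<1$, they satisfy

$$V\le\nu+2\delta X^2,\qquad Q\le\frac{\nu}{8(1-\eta)}+\frac{\delta X^2}\eta . \tag{11}$$

The first inequality is obtained by deleting strings. Let $\gamma^2=\theta/(2X^2)$. For each subset $A$ of the strings in the symmetric representation, set

$$\Phi_A=\Phi\prod_{i\in A}\gamma(l_i)\prod_{i\notin A}\sqrt{1-\gamma(l_i)^2}.$$

Then $\sum_A\Phi_A^2=\Phi^2$. Since $\gamma'^2/(1-\gamma^2)\le X^{-2}1_{l<X}$, we have $\sum_A\mathcal E_N[\Phi_A]\le\mathcal E_N[\Phi]+\nu/(2X^2)$. The strings outside $A$ contribute at least $E_{N-|A|}\|\Phi_A\|^2\ge E_N\|\Phi_A\|^2$. Those in $A$ have no wall term, because $\gamma(0)=0$. Their pair terms and the terms of $U$ centred on them contribute at least $V/(2X^2)$ after summation over $A$. This proves the bound on $V$.

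The second inequality is obtained by stretching. With $s=\eta/X^2$, transport $\Phi$ unitarily under the map $l\mapsto\int_0^l(1-s\theta)^{-1/2}$. The slope of this map is at least $1$, and it equals $1$ at the wall. Thus the wall term is unchanged and no repulsive term increases. The new kinetic energy is

$$
\tfrac12\sum_i\int(1-s\theta)\Big(\partial_i\Phi-\frac{s\theta'\,\Phi}{4(1-s\theta)}\Big)^2
=\tfrac12\|\nabla\Phi\|^2-sQ+\frac s8\sum_i\int_{l_i<X}\frac{\Phi^2}{1-s\theta},
$$

where $\theta=\theta(l_i)$. The total energy cannot fall by more than $\delta$, which proves the bound on $Q$.

In the variable $t=\ln l$, with $h=l^{1/2}\Phi$, one has $\int(l\partial_l\Phi+\Phi/2)^2dl=\int(\partial_th)^2dt$. For strings whose logarithmic positions lie in $(t,t+1)$, the potential in $V$ is at least $W_0e^{2t}\mathcal T_a$ with $a=re^{-t-1}$. We may therefore apply (7) to $Q+\eta V$ in each such interval, with $\mu=1$ and $\omega=\eta W_0r^2e^{-2}$. For $t\ge t_*(\eta)$, the subtracted term in (7) is at most $(1+\eta)/(4\beta(t))$.

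For $\tau\ge\max(L,t_*)$, choose $\tau_1$ with $0\le\tau_1-\max(L,t_*)<1$ such that $\tau-\tau_1$ is an integer. Summing over the unit intervals between $\tau_1$ and $\tau$ gives

$$Q+\eta V\ge\tfrac38(\nu-\nu_1)-\tfrac14(1+\eta)F(\tau), \tag{12}$$

where $\nu_1$ is the mean number of strings below $e^{\tau_1}$. By (9) and (10), $\nu_1\le C_\eta\sqrt\tau+\delta X^2$. We now insert (11) and take $\eta$ small. For every $\epsilon>0$, this yields

$$\langle\mathcal N_X\rangle\le F(\tau)+\epsilon\tau^{3/2}+C_\epsilon\,\delta X^2\qquad\text{for }\tau\ge\max(L,\tau_\epsilon). \tag{13}$$

Because (13) holds for all states, it also controls *large deviations* in the ground state. Let $G$ be positive and bounded with $|\nabla\ln G|\le2/X$, and let $\Phi=G\Psi/\|G\Psi\|$. After increasing $\tau_\epsilon$, we have

$$\int_{\mathcal N_X\ge F(\tau)+\epsilon\tau^{3/2}}\big(\Phi^2+|\nabla\Phi|^2\big)\le X^{-2}\qquad\text{for }\tau\ge\max(L,\tau_\epsilon). \tag{14}$$

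The proof uses exponential tilting, as in Herbst's argument [16]. Let $g=\sum_if(l_i)$, where $f$ equals $1$ below $X$, vanishes above $2X$ and is linear in between. Then $\mathcal N_X\le g\le\mathcal N_{2X}$. Put $Z_\alpha=\int e^{\alpha g}\Phi^2$ and $\Phi_\alpha=Z_\alpha^{-1/2}e^{\alpha g/2}\Phi$, and let $\nu_\alpha$ be the mean of $\mathcal N_{2X}$ in $\Phi_\alpha$. By (6), the excess energy of $\Phi_\alpha$ is at most $(\alpha^2\nu_\alpha+16)/(2X)^2$.

Apply (13) at distance $2X$, with $\epsilon/4$ in place of $\epsilon$. For $0\le\alpha\le\alpha_0(\epsilon)$, the term $\alpha^2\nu_\alpha$ can be absorbed, and

$$d\ln Z_\alpha/d\alpha\le\nu_\alpha\le F(\tau)+\tfrac12\epsilon\tau^{3/2}.$$

Moreover, (10) for $\Phi_\alpha$ gives $\int e^{\alpha g}(\Phi^2+|\nabla\Phi|^2)\le CZ_\alpha$. The left side of (14) is thus at most $C\exp(-\alpha_0\epsilon\tau^{3/2}/2)$, which is smaller than $e^{-2\tau}$ for large $\tau$.

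We can now bound the kinetic energy of the $j$th string. Take $\tau=(1-\epsilon)t_j$ with $t_j$ large. If $\tau\ge L$, then $l_j<X$ implies $\mathcal N_X\ge j\ge F(\tau)+\epsilon(\tau/\kappa)^{3/2}$. This region is controlled by (14) with $G=1$, and the region $l_j>X$ is controlled by $Q$ through (11) and (13). Hence

$$\|\partial_j\Psi\|^2\le Ct_j^{3/2}e^{-2(1-\epsilon)t_j}.$$

If $\tau<L$, the same bound follows from (10). A unit interval at $t$ contains $O(\sqrt t)$ of the $t_j$. Summing the norms over $j\ge n$ therefore gives

$$\|D_n\Psi\|\le e^{-(1-o(1))t_n}, \tag{15}$$

where $o(1)\to0$ as $t_n\to\infty$, uniformly in $N$, $p$ and $q$. Using $\Psi$ at fixed $y_N$ as a trial function for $N-1$ strings shows that $\Delta_N\le\frac12\|D_{N-1}\Psi\|^2$. This proves the upper bound in (3).

Now consider the *unbinding of the $N$th string*, i.e., the second line of (2). As is usual near thresholds [17], we employ Hardy inequalities. Put $X=e^{(1-\epsilon)t_N}$ and $Y=e^{(1-2\epsilon)t_N}$ with $\epsilon<1/2$. Suppose that $|p|\ge1/Y$ and $\Delta_N>0$. With $y=y_N$, define

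$$I(s)=\int\frac{\Psi^2}{(s+y)^2}.$$

For $\chi=y/(s+y)$, the function $\chi\Psi$ vanishes at $y=0$. Extended by zero, it is an admissible function of $N-1$ strings for each fixed $l_N$. From (6), $E_{N-1}\ge E_N$ and Hardy's inequality,

$$\tfrac18I(s)\le\tfrac12\|\partial_N(\chi\Psi)\|^2\le\int\chi'^2\Psi^2\le-\tfrac12sI'(s).$$

Integration gives

$$I(Y)\ge(X/Y)^{1/4}I(X). \tag{16}$$

For an opposite bound, take $G=X/(X+y)$ and $\Phi=G\Psi/\|G\Psi\|$. Then $\|G\Psi\|^2=X^2I(X)$ and $\delta\le X^{-2}$, so (11) gives $Q+V\le CN$. On the set $l_{N-1}>X$ we use

$$\frac14\int_0^\infty\frac{f^2\,dy}{(Y+y)^2}\le\int_0^\infty f'^2dy+\frac{f(0)^2}{2Y},$$

which follows by expanding the square of $f'-f/[2(Y+y)]$. For large $N$, the set $l_{N-1}<X$ has probability at most $X^{-2}$ by (14). Therefore

$$\int\frac{\Phi^2}{(Y+y)^2}\le\frac{8Q+2V+1}{X^2}\le\frac{CN}{X^2}.$$

Since $G\ge1/2$ for $y<X$, and the region $y>X$ contributes at most $4I(X)$ to $I(Y)$, we conclude that $I(Y)\le CN\,I(X)$. This contradicts (16) for large $N$, because $X/Y=e^{\epsilon t_N}$. The second line of (2) is proved.

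It remains to show that the strings *are* bound up to the same threshold. For this purpose, consider the contact densities

$$c_n=\int_{y_n=0}\Psi^2,\qquad c_{N+1}=0.$$

In the Bethe solution, they obey $c_1-c_2=2q$ and $c_{n-1}+c_{n+1}=2c_n+4|p|$. With screening, these equations become inequalities. Let $A_n$ be the largest of the numbers $\|D_m\Psi\|^2$ with $|m-n|\le1$. We shall prove that

$$c_1-c_2\ge2q \tag{17}$$

and, for $2\le n\le N$, $b\ge e$ and $0<\eta\le1$,

$$\big[1-\tfrac12\beta(\ln b)^2-C\eta\big](c_{n-1}+c_{n+1})\le2c_n+4|p|+CbA_n/\eta . \tag{18}$$

The idea is to shorten the $n$th gap and to cut out the triple contacts that this creates. Three consecutive strings with gaps $y,y'$ have relative radius $\varrho=|z|$, where $\varrho^2=\frac23(y^2+yy'+y'^2)$. Let $\varphi(y,y')$ equal $0$ for $\varrho\le1$, $\ln\varrho/\ln b$ for $1\le\varrho\le b$, and $1$ otherwise. Then $W=0$ wherever $\varphi>0$, and $\varphi=1$ if either gap exceeds $2b$. The quadrant $y,y'>0$ is a wedge of angle $\pi/3$ in the $z$-plane, with $dy\,dy'=\sqrt3\,dz$. Hence

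$$\iint|\nabla\varphi|^2\,dy\,dy'=\frac{\pi}{\sqrt3\ln b}=\tfrac14\beta(\ln b)^2 . \tag{19}$$

Set $J=\min\{\varphi(y_{n-1},y_n),\varphi(y_n,y_{n+1})\}$, where an entry is replaced by $1$ if the corresponding term does not occur in $U$. The trial functions are

$$\Phi_s=J\,\Psi(y_1,\dots,y_n+s,\dots,y_N),\qquad s>0.$$

Wherever $J>0$, the shift leaves $U$ unchanged. Let $J_0$ be the value of $J$ at $y_n=0$. Let $\Theta$ and $\Gamma$ be the integrals of $J^2$ and $|\nabla J|^2$ over the $n$th gap from $0$ to $y_n$. The corresponding integral of $2J\nabla J$ is $\nabla\Theta-J_0^2\nabla y_n$.

Integrate the inequality $\mathcal E_N[\Phi_s]-E_N\|\Phi_s\|^2\ge0$ over $s$, taking $y_n+s$ as the new gap variable. The terms containing $\Theta$ or $\nabla\Theta$ are exactly those of the eigenvalue equation tested with $\Theta\Psi$, so they sum to zero. There is no contact term at $y_n=0$ among them, since $\Theta$ vanishes there. For $n\ge2$ we have $\nabla y_n\cdot\nabla=2D_n-D_{n-1}-D_{n+1}$, with $D_{N+1}=0$. The remaining terms, multiplied by four, thus give

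$$0\le2\int\Gamma\Psi^2-\int J_0^2\,(2D_n-D_{n-1}-D_{n+1})(\Psi^2)+4|p|\int J_0^2\Psi^2 . \tag{20}$$

For $n=1$, one has $J=1$ and $\nabla y_1\cdot\nabla=D_1-D_2$, and the last term is replaced by $-2q$. This is (17).

To estimate the terms in (20), let $f_m$ be the probability density of the gap $y_m$, where $m=n\pm1$. Integrating $D_m\Psi$ along this gap shows that $f_m(y)^{1/2}\le c_m^{1/2}+(yA_n)^{1/2}$. Hence

$$f_m(y)\le(1+\eta)c_m+4bA_n/\eta\qquad\text{for }y\le2b. \tag{21}$$

By (19), the first term of (20) is at most $\frac12\beta(\ln b)^2(1+\eta)(c_{n-1}+c_{n+1})+CbA_n/\eta$. Since $J_0$ does not depend on $y_n$, we also have $-\int J_0^2D_n(\Psi^2)\le c_n$. Finally, (21) bounds the probability $P$ of the event $J_0<1$ by $Cb(c_{n-1}+c_{n+1}+bA_n)$. The Cauchy–Schwarz inequality then gives

$$\int J_0^2D_m(\Psi^2)\le-c_m+2\sqrt{A_nP}\le-c_m+\eta(c_{n-1}+c_{n+1})+CbA_n/\eta . \tag{22}$$

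Together, these estimates prove (18).

The outermost contact density decides whether a further string can be attached. Take

$$\Phi=H\Psi,\qquad H=\varphi(y_N,y_{N+1})\,e^{-ky_{N+1}},$$

with $\varphi$ replaced by $1$ if $N=1$. Then $\|\Phi\|^2\le1/(2k)$, and the new term of $U$ does not contribute. In gap variables, the new string adds $(D_{N+1}\Phi)^2-D_N\Phi\,D_{N+1}\Phi$ to the kinetic energy density. Using (6) at fixed $y_{N+1}$, we find

$$
\begin{aligned}
\mathcal E_{N+1}[\Phi]-E_N\|\Phi\|^2
&=\tfrac12\int|\nabla H|^2\Psi^2+\int\varphi(y_N,0)^2\Big[\tfrac14D_N(\Psi^2)+|p|\Psi^2\Big]\\
&\le k+|p|-\Big(\frac14-\frac C{\ln b}-C\eta\Big)c_N+CbA_N/\eta .
\end{aligned} \tag{23}
$$

The last step uses $\frac12|\nabla H|^2\le|\nabla\varphi|^2+2k^2e^{-2ky_{N+1}}$, together with (19) and the analogues of (21) and (22) for the single gap $y_N$.

We now solve these inequalities. By (15), $A_n\le\exp[-(2-\epsilon(t_n))t_n]$, with a bounded function $\epsilon(t)\to0$ that is independent of $N$, $p$ and $q$. Define

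$$d(t)=\sup_s\ \max\{10\epsilon(s),s^{-1/10}\}\,\min\{1,(s/t)^{1/10}\},$$

where $s$ runs over the half-line on which $\epsilon$ is defined. This function is nonincreasing and tends to zero, while $t^{1/10}d(t)$ is nondecreasing. It is at least as large as $10\epsilon(t)$ and $t^{-1/10}$. Write $d_n=d(t_n)$ and $\beta_n=\beta(t_n)$. Since $t_n\ge L$, all the following estimates hold for every $n$ once $q_0$ is small enough.

Choose $\ln b=(1-\frac32d_n)t_n$ and $\eta=t_n^{-2}$. Then $bA_n/\eta\le t_n^2e^{-(1+1.4d_n)t_n}$, and (18) implies

$$c_{n-1}+c_{n+1}\le\big[2+(1+1.6d_n)\beta_n^2\big]c_n+8|p|+R_n,\qquad R_n=e^{-(1+1.3d_n)t_n}. \tag{24}$$

We compare $c_n$ with the increasing sequence

$$w_1=1/q,\qquad w_{n+1}=e^{\zeta_n}w_n,\qquad\zeta_n=(1+d_n)\beta_n.$$

The two monotonicity properties of $d$ give $\zeta_{n-1}-\zeta_n=O(t_n^{-2})$. Therefore

$$\frac{w_{n-1}+w_{n+1}}{w_n}\ge2+\zeta_n^2-O(t_n^{-2})\ge2+(1+1.6d_n)\beta_n^2 . \tag{25}$$

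Together with $dt_n/dn=\beta_n$, they also give

$$\ln w_{n+1}\le t_n+\int_L^{t_n}d(t)\,dt\le\big(1+\tfrac{10}9d_n\big)t_n . \tag{26}$$

Thus $w_{n+1}R_n\le\exp(-t_n^{9/10}/6)$, and $\sum_{n\ge1}w_{n+1}R_n\le1/100$ for small $q_0$.

Suppose now that $\Delta_N>0$ and

$$|p|\le\frac1{100\,N\,w_{N+1}} . \tag{27}$$

The Wronskian $\Omega_n=c_nw_{n+1}-c_{n+1}w_n$ satisfies $\Omega_1\ge2$ by (17). By (24) and (25),

$$\Omega_n-\Omega_{n-1}\ge-w_n(8|p|+R_n).$$

It follows that $c_Nw_{N+1}=\Omega_N\ge1$. In particular, both $|p|$ and $R_N$ are at most $c_N/100$. With $k=c_N/10$, the right side of (23) is then at most $-c_N/10$, so that

$$\Delta_{N+1}\ge\frac{c_N^2}{50}\ge\frac1{50\,w_{N+1}^2}>0 . \tag{28}$$

Condition (27) for a given $N$ implies the same condition for all smaller $N$, and $\Delta_1=q^2/2$ is positive. By induction, (27) alone therefore implies (28). Since $\ln w_{N+1}\le(1+o(1))t_N$ by (26), this proves the first line of (2) and the lower bound in (3).

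Finally, we derive the *density profile* at $p=0$. Apply (6) with $G=l_i$ in the symmetric representation, delete string $i$, and sum over $i$. This gives $\Delta_N\sum_i\langle l_i^2\rangle\le N/2$. By (3), all strings lie below $X=e^{(1+\eta)t_N}$ with probability tending to one, for any $\eta>0$. For this $X$, we have $\nu=N-o(N)$ and $F(\tau)=(1+O(\eta))N$.

Let $0<u<1$, and let $\nu_u$ be the mean number of strings below $\exp(t_{uN})$. Repeat the derivation of (12), but use (7) with a fixed $\mu>1$ in the intervals that reach above $t_{uN}$. Comparison with (11) at $\delta=0$ gives

$$\tfrac38(\mu-1)(N-\nu_u)\le\tfrac14(\mu^{3/2}-1)(1-u)N+O(\eta)N+o(N).$$

Taking $N\to\infty$, then $\eta\to0$ and then $\mu\to1$, we obtain $\liminf\nu_u/N\ge u$. By (14), the fraction of strings below $\exp(t_{uN})$ is at most $u+o(1)$ with probability tending to one. This fraction therefore converges to $u$ in probability. Together with the bound on $l_N$, this proves (4) and completes the proof of (i)–(iii).

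The results have a simple heuristic interpretation, which was not used above. At distance $l$ from the wall, screening contributes an energy density $\beta^2\rho^3/8$, where $\rho$ is the string density and $\beta=\beta(\ln l)$ is the running coupling. Balancing this against the gradient energy $\rho'^2/(8\rho)$ gives $\rho\simeq1/(\beta l)$, whose integral is $(\ln l/\kappa)^{3/2}$. A weak pair repulsion cuts this profile off at $\ln l\simeq\ln(1/|p|)$. The three-string coupling does flow to zero, as found in [5]. It does so only logarithmically, however, and so it dominates the pair coupling on all scales well below $1/|p|$.

In summary, screening forces of any strength change the sequence of unbinding transitions at a sufficiently weak wall. As $p\to0^-$, the wall holds asymptotically $[\kappa^{-1}\ln(1/|p|)]^{3/2}$ strings, compared with $q/(2|p|)$ in the integrable model. Our estimates are uniform for $q$ in compact subsets of $(0,q_0]$. Along a temperature trajectory that crosses $p=0$ transversally in this range, the power law of [3] is thus replaced by

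$$|T_c(N)-T_c(\infty)|=\exp\big[-(\sqrt3\,\pi^{1/3}+o(1))N^{2/3}\big].$$

This holds for every transition of the $N$th string near the crossing; we have not shown that there is only one. Some restriction on $q$ is necessary. If $q^2/2>\sup W$, the trial function $\prod_ie^{-ql_i}$ gives $E_N\le-N(q^2/2-\sup W)+|p|qN^2$. Since $E_n\ge-nq^2/2$, the number of bound strings is then at least of order $1/|p|$. It would be interesting to locate the boundary of the weak-wall regime. Another open problem is to extend the proof to pair potentials of finite range, for which the three-string repulsion arises only as an effective force [3,5].

## References

[1] M. Kardar, Nucl. Phys. B **290**, 582 (1987).

[2] T. W. Burkhardt and P. Schlottmann, J. Phys. A **26**, L501 (1993).

[3] C. Hiergeist, M. Lässig and R. Lipowsky, *Bundles of interacting strings in two dimensions*, arXiv:cond-mat/9406078.

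[4] R. R. Netz and R. Lipowsky, J. Phys. I France **4**, 47 (1994).

[5] M. Lässig, *New criticality of 1D fermions*, arXiv:cond-mat/9407045.

[6] J. De Nardis, A. Krajenbrink, P. Le Doussal and T. Thiery, arXiv:1911.06133.

[7] E. B. Kolomeisky, J. P. Straley and R. M. Kalas, arXiv:cond-mat/0307771.

[8] F. Brauneis, T. G. Backert, S. I. Mistakidis, M. Lemeshko, H.-W. Hammer and A. G. Volosniev, arXiv:2201.13293.

[9] V. Pastukhov, arXiv:1807.07106.

[10] Y. Sekino and Y. Nishida, Phys. Rev. A **97**, 011602(R) (2018).

[11] H.-W. Hammer and D. T. Son, arXiv:cond-mat/0405206.

[12] R. L. Frank and R. Seiringer, arXiv:2611.06669.

[13] F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001). For three-body forces in three dimensions, see P. T. Nam, J. Ricaud and A. Triay, arXiv:2201.13440.

[14] E. H. Lieb, Phys. Rev. A **29**, 3018 (1984); E. Lenzmann and M. Lewin, arXiv:1207.6898.

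[15] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[16] M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, 2001).

[17] S. Barth, A. Bitter and S. Vugalter, J. Math. Phys. **62**, 123502 (2021).
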